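\documentclass[11pt,reqno]{amsproc}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pf}{Pf}

\title[Fluctuations for products of real Ginibre matrices]{Fluctuations of real eigenvalues for products of real Ginibre matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
FitzGerald and Simm proved that linear statistics of the real eigenvalues of a product of independent real Ginibre matrices are asymptotically normal, for measurable test functions and on both global and mesoscopic scales. We give a short proof of these theorems. It rests on writing the scalar kernel of the process as a mixture of probability densities, with non-negative weights that telescope. The resulting bounds hold on the whole real line and allow the characteristic function to be expanded directly. No saddle point analysis, decorrelation estimates or cluster functions are needed.
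\end{abstract}

\maketitle

\section{Introduction and main results}

A \textit{real Ginibre matrix} is an $N\times N$ matrix with independent real standard Gaussian entries. It has about $\sqrt{2N/\pi}$ real eigenvalues \cite{EKS94}, and the variance of their number is asymptotic to $2-\sqrt2$ times the mean \cite{FN07}. For a product of $m$ independent such matrices the mean grows like $\sqrt{2mN/\pi}$ \cite{Sim17b}. The real eigenvalues of the product form a Pfaffian point process \cite{IK14,FI16}, but its kernel involves Meijer G-functions and is laborious to estimate. FitzGerald and Simm \cite{FS23} carried out these estimates and deduced central limit theorems for a wide class of linear statistics. The purpose of this paper is to obtain the same theorems from a positivity property of the kernel.

\subsection{The central limit theorems}
Let $G_1,\ldots,G_m$ be independent real Ginibre matrices. As in \cite{FS23}, $m$ is fixed and $N$ is even throughout. Write $\lambda_1,\ldots,\lambda_n$ for the real eigenvalues of $N^{-m/2}G_1\cdots G_m$. For $f:\R\to\R$, a point $E\in(-1,1)$ and $\tau>0$, the global and mesoscopic linear statistics are
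\[
\xi_{N,m}(f)=\sum_{j=1}^n f(\lambda_j),\qquad
\xi^{(\tau)}_{N,m}(f)=\sum_{j=1}^n f\big(N^\tau(E-\lambda_j)\big).
\]
We put
\[
\rho(x)=\frac1{2m}|x|^{\frac1m-1}\quad(x\in\R\setminus\{0\}),\qquad
\kappa_m=\sqrt{\frac{2m}{\pi}}\,(2-\sqrt2).
\]
The next two results are Theorems 1.1 and 1.2 of \cite{FS23}, together with the case $E=0$ treated in Section 3 of that paper.

\begin{theorem}\label{th:global}
Let $f$ be measurable, with $|f(x)|\le Ae^{c|x|^{2/m}}$ on $\R$ for some $A,c>0$. Then as $N\to\infty$,
\[
\frac{\xi_{N,m}(f)-\E\,\xi_{N,m}(f)}{N^{1/4}}\overset{d}{\longrightarrow}
\mathcal N\Big(0,\ \kappa_m\int_{-1}^1f(x)^2\rho(x)\,dx\Big).
\]
\end{theorem}

\begin{theorem}\label{th:meso}
Let $f$ be measurable, with $\sup_x(1+|x|)^{1+\delta}f(x)^2<\infty$ for some $\delta>0$. If $E\ne0$ and $0<\tau<\frac12$, then as $N\to\infty$,
\[
\frac{\xi^{(\tau)}_{N,m}(f)-\E\,\xi^{(\tau)}_{N,m}(f)}{N^{\frac14-\frac\tau2}}\overset{d}{\longrightarrow}
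\mathcal N\Big(0,\ \kappa_m\,\rho(E)\int_\R f(x)^2\,dx\Big).
\]
If $E=0$ and $0<\tau<\frac m2$, then
\[
\frac{\xi^{(\tau)}_{N,m}(f)-\E\,\xi^{(\tau)}_{N,m}(f)}{N^{\frac14-\frac\tau{2m}}}\overset{d}{\longrightarrow}
\mathcal N\Big(0,\ \kappa_m\int_\R f(x)^2\rho(x)\,dx\Big).
\]
\end{theorem}

In \cite{FS23} the growth condition of Theorem \ref{th:global} is imposed for every $c>0$; one value of $c$ is enough here. For $m=1$, Simm \cite{Sim17a} had earlier treated polynomial $f$ by expanding a determinant, and Kopel \cite{Kop15} had treated smooth $f$ supported in the bulk. Also for $m=1$, the case $f\equiv1$ follows from the variance asymptotics and the fact that the generating function has real zeros. Forrester \cite{For24} explains this argument and notes that the symmetry behind it is lost for products. Byun and Lee \cite{BL26} recently found the asymptotics of all cumulants for the eigenvalue counts of a single matrix in centred discs.

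For general $m$ and $f$, the only proof we know is that of \cite{FS23}. It establishes uniform asymptotics for the three entries of the matrix kernel in the bulk, removes the origin and the edges by separate estimates, and bounds all cumulants through cluster functions. The proof below uses none of these steps and no result of \cite{FS23}. It does not recover the results of that paper on the rate of decorrelation, the limiting kernels at the origin and edge, or the extreme eigenvalues.

\subsection{The kernel as a mixture of densities}
Our only input from random matrix theory is the exact finite-$N$ formula from which the kernel used in \cite{FS23} is itself derived. It combines Sinclair's Pfaffian identity \cite{Sin07} with the skew-orthogonal polynomials of the product ensemble.

\begin{theorem}[Forrester and Ipsen {\cite[Sections 3.1 and 3.2]{FI16}}]\label{th:FI}
Let $w$ be $(2\pi)^{m/2}$ times the density of a product of $m$ independent standard Gaussian variables. Let $P_{2j}(x)=x^{2j}$ and $P_{2j+1}(x)=x^{2j+1}-(2j)^mx^{2j-1}$. For bounded measurable $g:\R\to\mathbb C$ and $0\le j,k<N$, set
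\[
\alpha_{jk}(g)=\iint g(x)g(y)\,w(x)w(y)\,P_j(x)P_k(y)\sgn(y-x)\,dx\,dy .
\]
There is an antisymmetric matrix $\beta$, not depending on $g$, such that
\[
\E\prod_{j=1}^n g(N^{\frac m2}\lambda_j)=\frac{\Pf(\alpha(g)+\beta)}{\Pf(\alpha(1)+\beta)},\qquad
\alpha(1)+\beta=\bigoplus_{j=0}^{N/2-1}\big(2\sqrt{2\pi}\,(2j)!\big)^m\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
\end{theorem}

Following \cite{FS23}, we flatten the density by taking $m$th roots. Define
\begin{equation}\label{unfold}
R=\sqrt{mN},\qquad u_j=R\sgn(\lambda_j)|\lambda_j|^{1/m},\qquad \Xi(h)=\sum_{j=1}^nh(u_j).
\end{equation}
Write $\chi_d$ for the length of a standard Gaussian vector in $\R^d$. For $k\ge0$ let
\[
U_k=\sqrt m\,(X_1\cdots X_m)^{1/m},\qquad X_1,\ldots,X_m\ \text{independent copies of }\chi_{k+1},
\]
and let $r_k$ be the density of $U_k$. Put $F_k(v)=\PP(U_k\le v)$ for $0\le k<N$, with the boundary conventions $F_{-1}\equiv1$ and $F_N\equiv0$. For non-zero $u,v$ and $0\le k<N$ define
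\[
p_k(u)=\tfrac12\sgn(u)^k\,r_k(|u|),\qquad q_k(v)=\sgn(v)^k\big(F_{k-1}(|v|)-F_{k+1}(|v|)\big),
\]
and
\begin{equation}\label{Sdef}
S(u,v)=\sum_{k=0}^{N-1}p_k(u)\,q_k(v).
\end{equation}
This is the scalar kernel of \cite{FI16} in the variables \eqref{unfold}. Clearly $S(-u,-v)=S(u,v)$. The advantage of the form \eqref{Sdef} is that for $v>0$ the weights $q_k(v)$ are non-negative, and their sums over even $k$ and over odd $k$ both telescope. This leads quickly to the following estimates, in which $\phi(s)=(2\pi)^{-1/2}e^{-s^2/2}$. Here and below, $C$ denotes a constant that depends only on $m$.

\begin{theorem}[Kernel estimates]\label{th:kernel}
\textup{(a)} For all $N$ and all $u,v>0$,
\[
|S(-u,v)|\le S(u,v)\le C,\qquad \int_\R|S(s,v)|\,ds\le2 .
\]
\textup{(b)} Suppose that $v=v_N\to\infty$ and $R-v\to\infty$. Then $S(v+s,v)\to\phi(s)$, both pointwise in $s$ and in $L^1(\R,ds)$.
\end{theorem}

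The Gaussian limit in (b) is known \cite{FN07,BS09,FS23}, and we include a proof because a short one suffices: no rate is required. Part (a) says that $S$ is bounded both as a function and as an operator on $L^1$. For smooth test functions we reduce the characteristic function to a determinant containing only $S$, and (a) controls the expansion of its logarithm. Positivity also gives the inequality $\Var\Xi(h)\le16\,\E\,\Xi(h^2)$ for every $N$, which extends the result to measurable test functions.

Several of the tools are borrowed. The reduction to a scalar determinant by a commutator identity is the method of Tracy and Widom \cite{TW98}. It was applied to linear statistics of the classical ensembles in \cite{CM15} and to the largest real Ginibre eigenvalue in \cite{RS14}, and related commutators appear in the Pfaffian central limit theorem of \cite{WX25}. Expansion in traces is standard for determinantal processes, see \cite{Sos02}. Chi variables and their products are familiar from Kostlan's description of the moduli of complex Ginibre eigenvalues \cite{Kos92} and its extension to products \cite{AS13}. What we add is the use of positivity and telescoping in \eqref{Sdef}, together with the $L^1$ operator bounds and the variance inequality that follow from them.

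Section \ref{se:prelim} derives the determinant formulas and proves Theorem \ref{th:kernel}. Section \ref{se:clt} proves Theorems \ref{th:global} and \ref{th:meso}. An elementary lemma on the variables $U_k$ is proved in the Appendix.

\section{Preliminaries and proof of the kernel estimates}\label{se:prelim}

We identify kernels with integral operators, and functions of one variable with multiplication operators. Let
\[
\eps(u,v)=\sgn(v-u),\qquad (a\otimes b)(u,v)=a(u)b(v).
\]
Traces and determinants are only taken for finite sums $K=\sum a_k\otimes b_k$ in which one family of functions is integrable and the other is bounded. Thus $\tr K=\int K(u,u)\,du$, and $\det(1+K)$ is the ordinary determinant $\det(\delta_{jk}+\int b_ja_k)$. With the convention $p_{-1}=p_N=0$, define the antisymmetric kernel
\begin{equation}\label{Ddef}
D=\sum_{k=0}^{N-2}\big(p_{k+1}\otimes p_k-p_k\otimes p_{k+1}\big)=\sum_{k=0}^{N-1}p_k\otimes(p_{k-1}-p_{k+1}).
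\end{equation}

\begin{lemma}\label{le:det}
We have $D\eps=S$. For bounded measurable $g:\R\to\mathbb C$,
\begin{equation}\label{det1}
\Big(\E\prod_{j=1}^ng(u_j)\Big)^2=\det\big(1+D(g\eps g-\eps)\big).
\end{equation}
If moreover $g-1\in C^1_c(\R)$, then
\begin{equation}\label{det2}
\Big(\E\prod_{j=1}^ng(u_j)\Big)^2=\det\big(1+(g^2-1)S-\tfrac12\,g'\eps gS\big).
\end{equation}
\end{lemma}

\begin{proof}
The integral $\int p_k(s)\sgn(v-s)\,ds$ equals $\sgn(v)F_k(|v|)$ for even $k$ and $F_k(|v|)-1$ for odd $k$. By our conventions this remains true for $k=-1$ and $k=N$. The second sum in \eqref{Ddef} then gives $D\eps=S$.

Let $\mu_k=\int|x|^kw(x)\,dx=\big(2^{\frac{k+1}2}\Gamma(\frac{k+1}2)\big)^m$. The recurrence and the duplication formula for $\Gamma$ give
\begin{equation}\label{mu}
\mu_{k+1}=k^m\mu_{k-1}\quad(k\ge1),\qquad \mu_k\mu_{k+1}=\big(2\sqrt{2\pi}\,k!\big)^m .
\end{equation}
Now $|x|^kw(x)/\mu_k$ is the density of a product of $m$ independent variables, each with density proportional to $|t|^ke^{-t^2/2}$. Hence the increasing substitution $u=\sqrt m\sgn(x)|x|^{1/m}$, which sends $N^{m/2}\lambda_j$ to $u_j$, turns $x^kw(x)\,dx/\mu_k$ into $p_k(u)\,du$. By \eqref{mu} it turns $P_k(x)w(x)\,dx/\mu_k$ into $\psi_k(u)\,du$, where
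\[
\psi_{2j}=p_{2j},\qquad\psi_{2j+1}=p_{2j+1}-p_{2j-1}.
\]
Divide row $k$ and column $k$ of the matrices in Theorem \ref{th:FI} by $\mu_k$, for each $k$. By \eqref{mu} the matrix in the denominator becomes $J=\bigoplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The one in the numerator becomes $J+M$, where $M_{jk}=\int\psi_j\,(g\eps g-\eps)\psi_k$ and $g$ is now a function of $u$. The square of the ratio of Pfaffians is $\det(1+J^{-1}M)$. This equals the right side of \eqref{det1}, because
\[
\sum_{j,k}(J^{-1})_{jk}\,\psi_j\otimes\psi_k=\sum_{j=0}^{N/2-1}\big(\psi_{2j+1}\otimes\psi_{2j}-\psi_{2j}\otimes\psi_{2j+1}\big)=D .
\]

Finally let $g-1\in C^1_c(\R)$. The product $\sgn(s-u)\sgn(v-s)$ is $1$ for $s$ between $u$ and $v$, and is $-1$ outside. Since $\int g'=0$, it follows that
\[
(\eps g'\eps)(u,v)=2\big(g(v)-g(u)\big)\sgn(v-u),\qquad\text{that is,}\qquad g\eps=\eps g-\tfrac12\eps g'\eps .
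\]
So $D(g\eps g-\eps)=SH$, where $H=g^2-1-\frac12g'\eps g$ is a bounded operator on $L^1$. Now \eqref{det2} follows from $\det(1+SH)=\det(1+HS)$.
\end{proof}

The substitution in this proof also shows that
\begin{equation}\label{mlr}
r_{k+1}(u)/r_k(u)\ \text{ is a positive multiple of } u^m \text{ on }(0,\infty).
\end{equation}
Thus $r_k-r_{k+1}$, which has integral zero, changes sign once, from positive to negative. Therefore $F_k\ge F_{k+1}$, and for $v>0$ we obtain the key relations
\begin{equation}\label{tele}
q_k(v)\ge0,\qquad\sum_{k\text{ even}}q_k(v)=1-F_{N-1}(v)\le1,\qquad\sum_{k\text{ odd}}q_k(v)=F_0(v)\le1 .
\end{equation}
We also need the following facts, proved in the Appendix. Let $\gamma(s)=\pi^{-1/2}e^{-s^2}$, so that $\gamma*\gamma=\phi$.

\begin{lemma}\label{le:chi}
The variable $U_k$ is stochastically dominated by $\chi_{m(k+1)}$, and $r_k\le C$ for all $k$. As $k\to\infty$, we have $r_k(\sqrt{mk}+s)\to\gamma(s)$ locally uniformly in $s$. In particular, the law of $U_k-\sqrt{mk}$ converges to $\gamma(s)\,ds$.
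\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
Fix $v>0$. For $i\in\{0,1\}$ let $T_i(u)=\sum_{k\equiv i}q_k(v)r_k(u)$, where the sum is over $0\le k<N$ with the parity of $i$. Then
\begin{equation}\label{ST}
S(\pm u,v)=\tfrac12\big(T_0(u)\pm T_1(u)\big),\qquad u>0.
\end{equation}
By \eqref{tele} and Lemma \ref{le:chi} we have $0\le T_i\le C$ and $\int T_i\le1$. This proves (a).

For (b), put $t_k=\sqrt{mk}-v$ and let $\nu_i$ be the measure with mass $q_k(v)$ at $t_k$ for each $k\equiv i$. Fix $a<b$, and let $k'$ and $k''$ be the first and last indices $k\equiv i$ with $t_k\in[a,b]$. The assumptions on $v$ imply that $t_0\to-\infty$, that $t_{N-1}\to\infty$, and that the spacing of the points $t_k$ near $[a,b]$ tends to zero. So $k'\to\infty$, $k''<N-1$ for large $N$, $t_{k'-1}\to a$ and $t_{k''+1}\to b$. Since $F_k(v)=\PP(U_k-\sqrt{mk}\le-t_k)$, telescoping gives
\[
\nu_i([a,b])=F_{k'-1}(v)-F_{k''+1}(v)\longrightarrow\int_{-b}^{-a}\gamma=\int_a^b\gamma .
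\]
As the measures $\nu_i$ have mass at most one, they are tight and converge weakly to $\gamma(t)\,dt$. By Lemma \ref{le:chi}, for fixed $s$ the numbers $r_k(v+s)$ are bounded, and they equal $\gamma(s-t_k)+o(1)$ uniformly over $t_k\in[a,b]$. Hence
\[
T_i(v+s)\longrightarrow\int\gamma(s-t)\gamma(t)\,dt=\phi(s),\qquad i=0,1.
\]
Because $T_i\ge0$ and $\int T_i\le1=\int\phi$, Scheff\'e's lemma shows that this convergence also holds in $L^1$. Now (b) follows from \eqref{ST}, the contribution of the negative half-line being $\frac12\|T_0-T_1\|_1\to0$.
\end{proof}

\section{Central limit theorems for the real eigenvalues}\label{se:clt}

We first bound the variance of an arbitrary linear statistic. We then prove a central limit theorem for smooth test functions, and finish by approximation.

\subsection{A variance inequality}

\begin{proposition}\label{pr:var}
The points $u_j$ have intensity $S(u,u)$. For every real measurable $h$ with $\E\,\Xi(h^2)<\infty$,
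\begin{equation}\label{varineq}
\Var\Xi(h)\le16\,\E\,\Xi(h^2)=16\int h(u)^2S(u,u)\,du .
\end{equation}
\end{proposition}

\begin{proof}
First let $h$ be bounded, and take $g=1+th$ in \eqref{det1}. As $t\to0$ with $N$ fixed, the logarithm of the left side is
\[
2t\,\E\,\Xi(h)+t^2\big(\Var\Xi(h)-\E\,\Xi(h^2)\big)+O(t^3).
\]
With $B=Dh\eps+Sh$, the logarithm of the right side is
\[
t\tr B+t^2\big(\tr(Dh\eps h)-\tfrac12\tr B^2\big)+O(t^3).
\]
Since $D$ and $\eps$ are antisymmetric, $\eps D$ is the transpose of $S$. Hence $\tr B=2\tr(hS)$ and $\tr B^2=2\tr(hShS)+2\tr(Dh\eps Sh)$. Comparing coefficients gives $\E\,\Xi(h)=\tr(hS)$, which identifies the intensity, and
\begin{equation}\label{varexact}
\Var\Xi(h)=\tr(h^2S)-\tr(hShS)+\tr\big(Dh(\eps-\eps S)h\big).
\end{equation}

Suppose that $h\ge0$ and that $h$ vanishes on $(-\infty,0)$. By Theorem \ref{th:kernel}(a), $\tr(hShS)\ge0$ and the kernel $\eps-\eps S$ is bounded in absolute value by $3$. The last term of \eqref{varexact} is therefore at most
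\[
3\iint h(u)h(v)|D(u,v)|\,du\,dv\le3\int_0^\infty h(u)^2\int_0^\infty|D(u,v)|\,dv\,du .
\]
By \eqref{mlr} and the first sum in \eqref{Ddef}, $D(u,v)$ has the sign of $u-v$ when $u,v>0$. Also $\partial_vS=2D$, because $S=D\eps$. Since $S(u,v)\ge0$ for $u,v>0$, we get
\[
2\int_0^\infty|D(u,v)|\,dv=2S(u,u)-S(u,0+)-S(u,\infty)\le2S(u,u).
\]
Thus $\Var\Xi(h)\le4\,\E\,\Xi(h^2)$.

The same holds on the negative half-line, as we see on replacing $G_1$ by $-G_1$. Splitting a general bounded $h$ into four pieces according to the signs of $u$ and $h(u)$, and using the Cauchy--Schwarz inequality, gives \eqref{varineq}. The unbounded case follows by truncating $h$, since $\Xi(\tilde h)^2\le N\,\Xi(\tilde h^2)$ for any $\tilde h$.
\end{proof}

\subsection{Smooth test functions}

\begin{proposition}\label{pr:smooth}
Let $L=L_N\to\infty$, and let $h=h_N\in C^1(\R)$ be real functions vanishing outside $[-R,R]$, with
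\[
\|h'\|_1=O(1),\qquad\|h\|_1=O(L),\qquad L^{-1}\|h\|_2^2\to a .
\]
Then $L^{-1/2}\big(\Xi(h)-\E\,\Xi(h)\big)$ converges in distribution to $\mathcal N\big(0,\frac{2-\sqrt2}{\sqrt{2\pi}}\,a\big)$.
\end{proposition}

\begin{proof}
Note that $\|h\|_\infty\le\|h'\|_1=O(1)$. We first show that, uniformly in $N$ and in small real $t$,
\begin{equation}\label{charfn}
\E\,e^{it\,\Xi(h)}=\exp\Big(it\,\E\,\Xi(h)-t^2V+O(t^2+|t|^3L)\Big),\qquad V:=\tr(h^2S)-\tr(hShS).
\end{equation}
For a kernel $K$ put
\[
\|K\|=\sup_v\int|K(u,v)|\,du,\qquad\|K\|_*=\int\sup_v|K(u,v)|\,du .
\]
The first norm is submultiplicative and bounds the operator norm on $L^1$. Directly from the definitions, $\|K\|\le\|K\|_*$, $|\tr K|\le\|K\|_*$ and $|\tr(K\tilde K)|\le\|K\|_*\|\tilde K\|$.

Apply \eqref{det2} with $g=e^{ith}$. Its right side is $\det(1+K)$, where
\[
K=K_0+K_1,\qquad K_0=(g^2-1)S,\qquad K_1=-\tfrac12g'\eps gS .
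\]
Theorem \ref{th:kernel}(a) gives $|K_1(u,v)|\le|t|\,|h'(u)|$, and
\[
\|K_0\|=O(|t|),\qquad\|K_0\|_*=O(|t|L),\qquad\|K_1\|_*=O(|t|).
\]
So there is $t_0>0$, independent of $N$, such that $\|K\|\le\frac12$ for $|t|\le t_0$. For such $t$,
\[
\E\,e^{it\,\Xi(h)}=\exp\Big(\frac12\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}\tr K^\ell\Big)
=\exp\Big(\tfrac12\tr K-\tfrac14\tr K^2+O(|t|^3L)\Big).
\]
In the first equality the sign of the square root is fixed by continuity from $t=0$. The second uses $|\tr K^\ell|\le\|K\|_*\|K\|^{\ell-1}$.

The terms involving $K_1$ are $O(t^2)$. Indeed, $\eps S=\eps D\eps$ is antisymmetric and so vanishes on the diagonal, whence
\[
\tr K_1=-\tfrac12\tr\big(g'\eps(g-1)S\big)=O(t^2),\qquad
\tr K^2-\tr K_0^2=\tr\big(K_1(2K_0+K_1)\big)=O(t^2).
\]
Next, $g^2-1=2ith-2t^2h^2+O(|t|^3|h|)$, so the same norm bounds give
\[
\tfrac12\tr K_0-\tfrac14\tr K_0^2=it\tr(hS)-t^2V+O(|t|^3L).
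\]
This proves \eqref{charfn}.

It remains to evaluate $V$. Let
\[
\Delta(v)=|S(v,v)-\phi(0)|+\int\big|S(v+s,v)S(v,v+s)-\phi(s)^2\big|\,ds .
\]
By Theorem \ref{th:kernel}(a), the even function $\Delta$ is bounded uniformly in $N$. The integrand is at most
\[
C\,|S(v+s,v)-\phi(s)|+\phi(s)\,|S(v,v+s)-\phi(s)|.
\]
Apply Theorem \ref{th:kernel}(b) at $v$ for the first term, and at $v+s$, with dominated convergence, for the second. This shows that $\Delta(v_N)\to0$ for every sequence with $\sqrt L\le|v_N|\le R-\sqrt L$, so $\Delta\to0$ uniformly on that set. The rest of $[-R,R]$ has length at most $4\sqrt L$. Hence $\int|h|\Delta=o(L)$, and
\[
V=\phi(0)\|h\|_2^2-\iint h(v)h(v+s)\phi(s)^2\,dv\,ds+o(L).
\]
Since $\int|h(v+s)-h(v)|\,dv\le|s|\,\|h'\|_1$, the double integral is $\|\phi\|_2^2\,\|h\|_2^2+O(1)$. Therefore
\[
\frac{2V}{L}\longrightarrow2\Big(\frac1{\sqrt{2\pi}}-\frac1{2\sqrt\pi}\Big)a=\frac{2-\sqrt2}{\sqrt{2\pi}}\,a .
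\]
Taking $t=\theta/\sqrt L$ in \eqref{charfn}, with $\theta\in\R$ fixed, completes the proof.
\end{proof}

\subsection{Approximation and proof of Theorems \ref{th:global} and \ref{th:meso}}

\begin{proof}[Proof of Theorems \ref{th:global} and \ref{th:meso}]
The inverse of the change of variables \eqref{unfold} is the increasing $C^1$ map $\lambda(u)=\sgn(u)|u/R|^m$, and $du=2R\rho(\lambda)\,d\lambda$. Each of the three statistics has the form $\Xi(h_f)$, and we attach to it a scale $L$ and a weight $\omega$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & h_f(u) & L & \omega(x)\\ \hline
\text{global} & f(\lambda(u)) & N^{1/2} & \rho(x)\mathbf 1_{(-1,1)}(x)\\
\text{mesoscopic, }E\ne0 & f\big(N^\tau(E-\lambda(u))\big) & N^{1/2-\tau} & \rho(E)\\
\text{mesoscopic, }E=0 & f\big(-N^\tau\lambda(u)\big) & N^{1/2-\tau/m} & \rho(x)
\end{array}
\]
In each case $L\to\infty$ and $f\in L^2(\omega)$. We must show that
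\[
Z_N(f):=L^{-1/2}\big(\Xi(h_f)-\E\,\Xi(h_f)\big)\overset d\longrightarrow\mathcal N\Big(0,\kappa_m\int f^2\omega\Big).
\]

Suppose first that $f\in C^1_c(\R)$, with support in $(-1,1)$ in the global case. Then $h_f$ vanishes outside $[-R,R]$ for large $N$, and changing variables gives
\begin{equation}\label{norms}
\|h_f'\|_1=\|f'\|_1,\qquad L^{-1}\|h_f\|_p^p\longrightarrow2\sqrt m\int|f|^p\omega\quad(p=1,2).
\end{equation}
Proposition \ref{pr:smooth} gives the result for such $f$, since $2\sqrt m\,(2-\sqrt2)/\sqrt{2\pi}=\kappa_m$.

Next we claim that every $f$ satisfying the hypothesis of the relevant theorem obeys
\begin{equation}\label{claim}
\limsup_{N\to\infty}L^{-1}\int h_f(u)^2S(u,u)\,du\le C\int f^2\omega .
\end{equation}
In the mesoscopic cases we use $S(u,u)\le C$, so it suffices to check the limit in \eqref{norms} for $p=2$. For $E=0$ it is an identity for each $N$. For $E\ne0$,
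\[
L^{-1}\|h_f\|_2^2=2\sqrt m\,N^\tau\int f\big(N^\tau(E-\lambda)\big)^2\rho(\lambda)\,d\lambda .
\]
The region $|\lambda|<|E|/2$ contributes $O(N^{-\tau\delta})$, by the decay of $f$. Outside it $\rho$ is bounded, and dominated convergence in the variable $x=N^\tau(E-\lambda)$ gives the required limit.

In the global case fix $b>1$. The region $|u|\le bR$ contributes at most $C\int_{-b^m}^{b^m}f^2\rho$ to the left side of \eqref{claim}. For $|u|>bR$ we use $S(u,u)\le\sum_k|p_k(u)|$, which follows from \eqref{tele}, and $h_f(u)^2\le A^2e^{2cu^2/R^2}$. By Lemma \ref{le:chi}, each $U_k^2/R^2$ with $k<N$ is stochastically dominated by $W=\chi_{mN}^2/(mN)$. So by the Cauchy--Schwarz inequality,
\[
\int_{|u|>bR}h_f(u)^2S(u,u)\,du\le A^2N\,\big(\E\,e^{4cW}\big)^{1/2}\,\PP(W>b^2)^{1/2}.
\]
This tends to zero, because $\E\,e^{4cW}=(1-\frac{8c}{mN})^{-mN/2}\to e^{4c}$, while $\PP(W>b^2)$ is exponentially small in $N$ by Chernoff's bound. Letting $b\downarrow1$ proves \eqref{claim}.

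Finally, let $f_0$ be a smooth function of the kind treated first. Then $f-f_0$ satisfies the same hypothesis as $f$, so Proposition \ref{pr:var} and \eqref{claim} give $\limsup\E\,(Z_N(f)-Z_N(f_0))^2\le C\int(f-f_0)^2\omega$. Hence for every real $\theta$,
\[
\limsup_{N\to\infty}\Big|\E\,e^{i\theta Z_N(f)}-\exp\Big(-\frac{\theta^2\kappa_m}2\int f_0^2\,\omega\Big)\Big|\le C|\theta|\,\|f-f_0\|_{L^2(\omega)} .
\]
Such functions $f_0$ are dense in $L^2(\omega)$, and letting $f_0\to f$ finishes the proof.
\end{proof}

\appendix

\section{Geometric means of chi variables}

\begin{proof}[Proof of Lemma \ref{le:chi}]
The density of $\chi_d$ is $\gamma_d(y)=2^{1-d/2}y^{d-1}e^{-y^2/2}/\Gamma(d/2)$ for $y>0$. By Stirling's formula, as $d\to\infty$,
\[
\gamma_d(\sqrt d+s)\to\gamma(s),\qquad
\E\,\chi_d^{\,a}=2^{a/2}\,\frac{\Gamma(\frac{d+a}2)}{\Gamma(\frac d2)}=d^{a/2}\big(1+O(1/d)\big),
\]
locally uniformly in $s$ and for fixed $a$. The moment is finite whenever $d+a>0$. Since $\gamma_d$ is largest at $\sqrt{d-1}$, the densities $\gamma_d$ are uniformly bounded.

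Put $d=m(k+1)$, and realise $X_1,\ldots,X_m$ as the lengths of $m$ disjoint blocks of $k+1$ coordinates of a standard Gaussian vector $z\in\R^d$. Then $U_k=\Theta\,|z|$, where $\Theta$ depends only on $z/|z|$ and is therefore independent of $|z|$. The inequality of arithmetic and geometric means gives $\Theta\le1$, which proves the stochastic domination. If $m=1$ then $\Theta=1$. If $m\ge2$, independence gives
\[
\E\,\Theta^{-1}=\frac{\E\,U_k^{-1}}{\E\,|z|^{-1}}=\frac{\big(\E\,\chi_{k+1}^{-1/m}\big)^m}{\sqrt m\;\E\,\chi_d^{-1}}=1+O\Big(\frac1{k+1}\Big).
\]
In both cases $\E|\Theta^{-1}-1|=O(1/(k+1))$, and
\[
r_k(u)=\E\big[\Theta^{-1}\gamma_d(u/\Theta)\big]\le C .
\]
Now let $u=\sqrt{mk}+s_k$ with $s_k\to s$ as $k\to\infty$. Then $u-\sqrt d\to s$ and $\E|u/\Theta-u|=O(k^{-1/2})$, so $u/\Theta-\sqrt d\to s$ in probability. Bounded convergence gives $r_k(u)=\E\,\gamma_d(u/\Theta)+o(1)\to\gamma(s)$, which is the locally uniform convergence. The convergence in law follows by Scheff\'e's lemma.
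\end{proof}

\end{document}
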